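\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\parttitle}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
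\setlist[itemize]{leftmargin=*,itemsep=2pt,topsep=2pt}

\title{Geometric monodromy -- semisimplicity from positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadoret, Hui and Tamagawa proved that, in a smooth proper family over a smooth variety, the geometric fundamental group of the base acts semisimply on the mod-$\ell$ cohomology of the fibres for all large $\ell$. We give a short proof. After the usual reduction to a curve over a finite field, the theorem becomes a statement of the type $L(1,\chi)\neq 0$. The classical positivity argument proves it, once traces have been carried to $\CC$ by a ring homomorphism $\prod_\ell\Fb_\ell\to\CC$. Weights are needed only for the fibres, and nothing is needed about the structure of the monodromy groups. We then deduce the theorems of the same authors on tensor invariants and on maximality.
\end{abstract}

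\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$, a smooth, separated, connected $k$-scheme $X$ with a geometric point $x$, and a smooth proper morphism $f:Y\to X$. For each prime $\ell\neq p$, the group $\pi_1(X,x)$ acts on $H_\ell:=\SH^*(Y_x,\Z_\ell)$ and on $\SH^*(Y_x,\F_\ell)$. Our purpose is to give a simple proof of the main theorem of \cite{CHT}.

\begin{theorem}\label{Th:SS}
The $\pi_1(X,x)$-module $\SH^*(Y_x,\F_\ell)$ is semisimple for all but finitely many primes $\ell$.
\end{theorem}

\noindent The other two theorems in the introduction of \cite{CHT} play no role in our proof. We recover them afterwards, in the following form.

\begin{theorem}\label{Th:Max}
Let $\Pi_\ell\subset\GL(H_\ell\otimes\Q_\ell)$ be the image of $\pi_1(X,x)$ and let $\cG$ be its Zariski closure. Once $X$ is replaced by a suitable connected finite \'etale cover, $\cG$ is connected semisimple and $\Pi_\ell$ is almost hyperspecial for $\ell\gg0$. That is, the simply connected cover $\cG^{sc}$ has a semisimple model $\fG$ over $\Z_\ell$ such that the preimage of $\Pi_\ell$ in $\cG^{sc}(\Q_\ell)$ is $\fG(\Z_\ell)$.
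\end{theorem}

\begin{theorem}\label{Th:Inv}
Fix $d,e\geq0$ and let $\ell\gg0$ (in terms of $f,d,e$). Let $M''\subset M'$ be saturated $\pi_1(X,x)$-submodules of $H_\ell^{\otimes d}\otimes (H_\ell^\vee)^{\otimes e}$, and put $M=M'/M''$. Then $M\otimes\F_\ell$ is semisimple and
$$M^{\pi_1(X,x)}\otimes\F_\ell=(M\otimes\F_\ell)^{\pi_1(X,x)}.$$
\end{theorem}

\noindent In \cite[Thm. 1.2]{CHT}, the conclusion of Theorem \ref{Th:Max} is shown to be equivalent to that of Theorem \ref{Th:SS}. Theorem \ref{Th:Inv} contains \cite[Thm. 1.3]{CHT}, since Schur functors are direct summands of tensor powers for large $\ell$.

\medskip

\noindent For $p=0$, Theorem \ref{Th:SS} follows from Hodge theory. For $p>0$ we know of the following approaches.
\begin{itemize}
\item Two proofs are given in \cite{CHT}, one Lie-theoretic and a shorter cohomological one. Both rest on three results. The first is the theorem on tensor invariants, obtained from weight bounds, uniform in $\ell$, for the cohomology of the total spaces of the fibre powers of $f$. The second is a structure theorem for the mod-$\ell$ monodromy groups \cite[Fact 3.4]{CHT}. The third is Deligne's semisimplicity theorem over $\Q_\ell$.
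\item B\"ockle, Gajda and Petersen \cite{BGP} treat general compatible systems. They use L. Lafforgue's Langlands correspondence and a theorem of Drinfeld on residual irreducibility.
\item Cadoret \cite{Ca} proves the fundamental theorem of Weil II for curves with coefficients in an ultraproduct of finite fields, and obtains semisimplicity as an application.
\end{itemize}

\medskip

\noindent The proof below uses none of these results. On a curve over a finite field, the obstruction to semisimplicity is a Frobenius-invariant class in $\SH^1$ of a sheaf of weight $0$. So there is no need to determine the weights of this $\SH^1$; only the eigenvalue $1$ has to be excluded. For an irreducible non-trivial sheaf $M$, that eigenvalue amounts to a zero of the $L$-function of $M$ at $s=1$. Now
$$\End(\one\oplus M)=\one\oplus\one\oplus M\oplus M^\vee\oplus\End^0(M),$$
where $\End^0$ denotes endomorphisms of trace zero. By positivity, the $L$-function of the left side has a pole at $s=1$. On the right, only the two copies of $\one$ can contribute poles. A zero for $M$ would come with a zero for $M^\vee$, and together they would cancel both poles. Positivity has no meaning modulo a single prime. It does have a meaning for an infinite sequence of counterexamples, by way of a homomorphism $\prod_\ell\Fb_\ell\to\CC$.

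\medskip

\noindent Several ideas here are borrowed. Measuring mod-$\ell$ sheaves through a complex embedding of an ultraproduct comes from Cadoret \cite{Ca}. Hers is the closest earlier work, and our Theorem \ref{Th:NV} is, as a statement, a weak form of her theorem. The passage from $\SH^1$ to semisimplicity is Deligne's \cite[\S3.4]{De}. So is the use of non-vanishing of $L$-functions to exclude Frobenius eigenvalues \cite[\S2]{De}. The positivity argument is the Rankin--Selberg form of the proofs of $L(1,\chi)\ne0$ by Landau and Ingham (see \cite{In}). The reduction to a curve is the standard one, also used in \cite[\S4]{CHT}, and we include its proof. Our contribution is to observe that this elementary non-vanishing argument applies directly to the composition factors modulo $\ell$, and that it is all the theorem requires. It gives no effective bound for $\ell$.

\medskip

\noindent Part I (Sections \ref{Sec:Not}--\ref{Sec:Red}) states the results we quote and reduces to a curve. Part II (Sections \ref{Sec:NV}--\ref{Sec:SS}) proves Theorem \ref{Th:SS}. Part III (Sections \ref{Sec:Inv}--\ref{Sec:Max}) derives Theorems \ref{Th:Inv} and \ref{Th:Max}; a reader interested only in semisimplicity may stop before it.

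\parttitle{PART I: \'ETALE COHOMOLOGY}

\section{Notation, conventions}\label{Sec:Not}

\subsection{} A lattice is a free $\Z_\ell$-module $M$ of finite rank, and $\overline M:=M\otimes\F_\ell$. A submodule is saturated if the quotient is torsion-free. We often omit base points, since an \'etale path identifies the stalks at two geometric points for all $\ell$ at once.

\subsection{}\label{Not:Curve} The symbol $C_0$ denotes a smooth, affine, geometrically connected curve over $\F_q$. We put $C=C_0\otimes\Fb_q$, $G_0=\pi_1(C_0)$ and $G=\pi_1(C)$. The quotient $G_0/G$ is topologically generated by the \emph{arithmetic} Frobenius $\varphi$. A point $c\in C_0(\F_{q^n})$ gives a lift $\varphi_{n,c}\in G_0$ of $\varphi^n$, defined up to conjugacy.

For $\ell\nmid q$, a \emph{sheaf mod $\ell$} is a finite-dimensional representation $E$ of $G_0$ over $\Fb_\ell$ with open kernel. We write $\one$ for the trivial one of dimension one. Frobenius acts on $\SH^0(C,E)=E^G$ and on $\SH^1(C,E)=\SH^1(G,E)$, and the higher cohomology of $C$ vanishes. Put
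$$h^i(E)=\text{the algebraic multiplicity of $1$ as an eigenvalue of $\varphi$ on }\SH^i(C,E),$$
$$\nu(E)=h^0(E)-h^1(E).$$
Note that $h^0(E)=0$ if and only if $E^{G_0}=0$.

\subsection{}\label{Not:Pure} Let $R=\overline{\Z}[1/q]$, where $\overline{\Z}$ is the ring of all algebraic integers, and fix a homomorphism $R\to\Fb_\ell$ for each $\ell\nmid q$. Let $L$ be an infinite set of such primes. A family $(E_\ell)_{\ell\in L}$ of sheaves mod $\ell$ is a \emph{pure system of weight $w$} if
\begin{itemize}
\item the $E_\ell$ have bounded dimension and are tamely ramified at infinity;
\item for each $n\geq1$ and $c\in C_0(\F_{q^n})$ there is a finite set $A_{n,c}\subset R^\times$ whose image in $\Fb_\ell$ contains the eigenvalues of $\varphi_{n,c}$ on $E_\ell$ for every $\ell\in L$, and whose elements have all their complex conjugates of absolute value $q^{-nw/2}$.
\end{itemize}
Duals, tensor products and direct sums (in equal weight) of pure systems are pure, of the expected weights. Purity is also preserved if we shrink $L$, or replace each $E_\ell$ by an \emph{arbitrary} subquotient.

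\section{Results used}\label{Sec:Facts}

The first two facts concern a single smooth proper variety.

\begin{fact}[\cite{Ga}; {\cite[\S3.1]{Or}} in the non-projective case]\label{Gabber}
If $V$ is smooth and proper over an algebraically closed field, then $\SH^*(V,\Z_\ell)$ has no torsion for $\ell\gg0$. For such $\ell$, its reduction modulo $\ell$ is $\SH^*(V,\F_\ell)$.
\end{fact}

\begin{fact}[{\cite[Cor. 3.3.9]{De}}]\label{Deligne}
If $V_0$ is smooth and proper over $\F_q$, the characteristic polynomial of the geometric Frobenius on $\SH^w(V_0\otimes\Fb_q,\Q_\ell)$ lies in $\Z[T]$ and is independent of $\ell\nmid q$. Its complex roots have absolute value $q^{w/2}$.
\end{fact}

\noindent The next two serve only in the reduction to a curve over a finite field.

\begin{fact}[{\cite[Prop. 6.3.2]{Be}}]\label{deJong}
If $V$ is smooth and proper over $K=k((t))$, some open subgroup of the absolute Galois group of $K$ acts unipotently on $\SH^*(V_{\overline K},\Q_\ell)$ for all $\ell\neq p$.
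\end{fact}

\begin{fact}[{\cite[XIII, \S2 and \S5]{SGA1}}]\label{Tame}
Let $S$ be a regular strictly henselian local scheme, with closed point $s$ and a geometric generic point $\overline\eta$. Let $\mathcal C$ be the complement of a divisor finite \'etale over $S$ in a smooth proper $S$-curve with geometrically connected fibres. Let $\rho$ be a continuous homomorphism from $\pi_1(\mathcal C)$ to a profinite group. If $\rho$ is tame on $\mathcal C_{\overline\eta}$, then it is tame on $\mathcal C_s$, and both $\pi_1(\mathcal C_{\overline\eta})$ and $\pi_1(\mathcal C_s)$ surject onto the image of $\rho$.
\end{fact}

\noindent The last one consists of the trace formula and the Euler characteristic formula on a curve.

\begin{fact}[{\cite[Rapport, Thm. 4.10]{SGA45}}, \cite{Ra}]\label{Trace}
Let $E$ be a tame sheaf mod $\ell$. Then
\begin{itemize}
\item (\ref{Trace}.1) $q^{-n}\sum_{c\in C_0(\F_{q^n})}\tr(\varphi_{n,c}\,|\,E)=\tr(\varphi^n\,|\,\SH^0(C,E))-\tr(\varphi^n\,|\,\SH^1(C,E))$ for all $n\geq1$;
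\item (\ref{Trace}.2) $\dim\SH^0(C,E)-\dim\SH^1(C,E)=\chi(C)\dim E$.
\end{itemize}
\end{fact}

\noindent Here (\ref{Trace}.1) is the usual trace formula for the geometric Frobenius on $E^\vee$, rewritten by means of the duality $\SH^i_c(C,E^\vee)=\SH^{2-i}(C,E)^\vee(-1)$. We use (\ref{Trace}.2) only to know that $\dim\SH^1(C,E_\ell)$ is bounded in a pure system.

\section{Preliminary reductions}\label{Sec:Red}

\begin{proposition}\label{Prop:Red}
There exist a curve $C_0/\F_q$ as in \ref{Not:Curve} with a geometric point $z$, a smooth proper morphism $Y'_0\to C_0$, an integer $\ell_0\geq \max(p,q)$, and graded isomorphisms $\SH^*(Y'_z,\Z_\ell)\simeq H_\ell$ for $\ell>\ell_0$, such that
\begin{itemize}
\item (\ref{Prop:Red}.1) for $\ell>\ell_0$, the module $H_\ell$ is a lattice and the action of $G_0$ on it is tame;
\item (\ref{Prop:Red}.2) the image of $G$ in $\prod_{\ell>\ell_0}\GL(H_\ell)$ is an open subgroup of the image $\Pi$ of $\pi_1(X)$.
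\end{itemize}
\end{proposition}

\begin{proof}
Take $\ell_0\geq p$ such that $H_\ell$ is a lattice for $\ell>\ell_0$ (Fact \ref{Gabber}). We may pull $f$ back along any $X'\to X$ for which $\pi_1(X')\to\pi_1(X)$ has open image, where $X'$ is smooth and connected over an algebraically closed extension of $k$. Thus we may assume that $X$ is closed in some $\mathbb{A}^N_k$. We may also assume $\dim X\geq1$, replacing a point by $\mathbb{A}^1_k$.

\smallskip
\noindent\emph{Reduction to a curve.} Suppose $\dim X\geq2$. Let $X'$ be the generic hyperplane section of $X$, over an algebraic closure of $k(a_0,\dots,a_N)$. By Bertini's theorem \cite[Thms. 6.3, 6.10]{Jo}, $X'$ is smooth, and $Z\times_XX'$ is irreducible for every connected finite \'etale cover $Z\to X$. Hence $\pi_1(X')\to\pi_1(X)$ is surjective. By induction we may assume that $X$ is an affine curve.

\smallskip
\noindent\emph{Reduction to the tame case.} At each of the finitely many points at infinity of $X$, Fact \ref{deJong} gives a finite separable extension of the completed local field over which inertia acts unipotently on every $H_\ell$, $\ell>\ell_0$. By Krasner's lemma, $k(X)$ has a finite Galois extension whose completions contain these local extensions. Replace $X$ by the \'etale locus of its normalization in this extension. Every inertia group now acts on $H_\ell$ unipotently, hence through a pro-$\ell$ group. So the action on $\prod_{\ell>\ell_0}H_\ell$ is tame.

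\smallskip
\noindent\emph{Specialization.} Spread out over a regular, finitely generated subring $A\subset k$. We obtain a smooth proper morphism $\mathcal Y\to\mathcal C$, where $\mathcal C$ is the complement of a non-empty finite \'etale divisor in a smooth proper $A$-curve with geometrically connected fibres. Let $Y_0'\to C_0$ be its fibre at a closed point of $\Spec A$, with residue field $\F_q$, and increase $\ell_0$ so that $\ell_0\geq q$. Let $A^{sh}$ be the strict henselization at that point, and extend $A\subset k$ to an embedding $A^{sh}\subset k$. By smooth and proper base change, the $H_\ell$ for $\ell>\ell_0$ are the stalks of lisse sheaves on $\mathcal C\otimes_A A^{sh}$, whose restrictions to $C$ give the cohomology of the fibres of $Y'_0\to C_0$. Apply Fact \ref{Tame} to the product of these representations.
\end{proof}

\noindent We keep this curve from now on. Let $H_\ell^w\subset H_\ell$ be the part of degree $w$. Then
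\begin{equation}\label{Eq:Pure}
(\overline H{}^w_\ell\otimes\Fb_\ell)_{\ell>\ell_0}\ \text{ is a pure system of weight }w.
\end{equation}
Indeed, take for $A_{n,c}$ the inverses of the roots $\alpha$ of the polynomial which Fact \ref{Deligne} attaches to the fibre at $c$. They are units of $R$, since $\alpha$ and its complex conjugate are algebraic integers with product $q^{nw}$. The rank of $H^w_\ell$ is the degree of that polynomial, so it does not depend on $\ell$.

\parttitle{PART II: SEMISIMPLICITY}

\section{A non-vanishing theorem}\label{Sec:NV}

\begin{theorem}\label{Th:NV}
If $(M_\ell)_{\ell\in L}$ is a pure system of weight $0$, then $h^1(M_\ell)=0$ for $\ell\gg0$.
\end{theorem}

\noindent This is a formal consequence of the following lemma, which contains all the analysis.

\begin{lemma}\label{Lem:Pos}
Let $(N_\ell)_{\ell\in L}$ be a pure system of weight $0$ with all $N_\ell\neq0$. For $\ell\gg0$,
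\begin{itemize}
\item (\ref{Lem:Pos}.1) $\nu(N_\ell^\vee)=\nu(N_\ell)$;
\item (\ref{Lem:Pos}.2) $\nu(\End N_\ell)\geq1$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{Th:NV}} Since $h^0(\one)=1$, assertion (\ref{Lem:Pos}.2) for $N_\ell=\one$ gives $h^1(\one)=0$ and $\nu(\one)=1$ for $\ell\gg0$.

Suppose that $h^1(M_\ell)\geq1$ for infinitely many $\ell$, and discard the other primes. The function $h^1$ is subadditive in short exact sequences. So, replacing each $M_\ell$ by a suitable composition factor, we may assume that $M_\ell$ is irreducible. For $\ell\gg0$ it is non-trivial, by the previous paragraph, and $\ell>\dim M_\ell$. Hence $\End M_\ell=\one\oplus\End^0M_\ell$. Neither $M_\ell$ nor, by Schur's lemma, $\End^0M_\ell$ has non-zero $G_0$-invariants. Therefore
$$\nu(M_\ell)=-h^1(M_\ell)\leq-1,\qquad \nu(\End^0M_\ell)\leq0.$$
Apply (\ref{Lem:Pos}.1) to $M_\ell$ and (\ref{Lem:Pos}.2) to $\one\oplus M_\ell$. For $\ell\gg0$ we get the contradiction
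$$1\leq\nu\bigl(\End(\one\oplus M_\ell)\bigr)=2\nu(\one)+\nu(M_\ell)+\nu(M_\ell^\vee)+\nu(\End^0M_\ell)\leq2-1-1+0=0.\qquad\square$$

\subsection{Proof of Lemma \ref{Lem:Pos}} Suppose one of the assertions fails for infinitely many $\ell$, and shrink $L$ so that it fails for all $\ell\in L$. Let $E$ stand for any of the three systems $N$, $N^\vee$, $\End N$. The integers $\dim E_\ell$, $\dim\SH^i(C,E_\ell)$ and $h^i(E_\ell)$ are bounded, by (\ref{Trace}.2). Shrinking $L$ again, we may assume that they are independent of $\ell$, and we write $h^i(E)$ and $\nu(E)$. It suffices to prove $\nu(N^\vee)=\nu(N)$ and $\nu(\End N)\geq1$.

\smallskip
\noindent\emph{Passage to $\CC$.} Put $B=\prod_{\ell\in L}\Fb_\ell$. The quotient of $B$ by a maximal ideal containing $\bigoplus_\ell\Fb_\ell$ is a field of characteristic $0$ and of cardinality at most that of $\CC$. So there is a ring homomorphism
$$\iota:B\longrightarrow\CC.$$
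Let $u_\ell$ ($\ell\in L$) be automorphisms of $\Fb_\ell$-vector spaces of a fixed dimension $m$. List the eigenvalues of each $u_\ell$ with multiplicity, those equal to $1$ first. This gives $m$ units of $B$. We call their images $\gamma_1,\dots,\gamma_m\in\CC^\times$ the \emph{limit eigenvalues} of $(u_\ell)$. They have the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\iota\bigl((\tr u_\ell^j)_\ell\bigr)=\sum_i\gamma_i^j$ for all $j\in\Z$.
\item If $1$ has multiplicity $h$ for every $u_\ell$, then exactly $h$ of the $\gamma_i$ equal $1$. Indeed, if $b\in B$ has no coordinate equal to $1$, then $b-1$ is a unit, so $\iota(b)\neq1$.
\item If the eigenvalues of every $u_\ell^j$, for some fixed $j\geq1$, lie in the image of a set $A_{n,c}$ of weight $0$, then all $|\gamma_i|=1$. Indeed, $\prod_{a\in A_{n,c}}(\gamma_i^j-\iota(a))=0$, and the homomorphism $R\to B\to\CC$ sends $a$ to one of its complex conjugates.
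\end{enumerate}

\smallskip
\noindent\emph{The $L$-functions.} For $c\in C_0(\F_{q^n})$ put $t_E(n,c)=\iota\bigl((\tr(\varphi_{n,c}\,|\,E_\ell))_\ell\bigr)$. By (c), the limit eigenvalues of $\varphi_{n,c}$ on $N$ lie on the unit circle. So (a) gives
\begin{equation}\label{Eq:Conj}
t_{N^\vee}(n,c)=\overline{t_N(n,c)},\qquad t_{\End N}(n,c)=|t_N(n,c)|^2,
\end{equation}
where the bar is complex conjugation. Define
$$a_n(E)=q^{-n}\sum_{c\in C_0(\F_{q^n})}t_E(n,c),\qquad Z_E(T)=\exp\Bigl(\sum_{n\geq1}a_n(E)\frac{T^n}{n}\Bigr)\in\CC[[T]].$$
Let $\alpha_i$ and $\beta_j$ be the limit eigenvalues of $\varphi$ on $\SH^0(C,E_\ell)$ and on $\SH^1(C,E_\ell)$. Applying $\iota$ to (\ref{Trace}.1) gives $a_n(E)=\sum_i\alpha_i^n-\sum_j\beta_j^n$, that is,
$$Z_E(T)=\frac{\prod_j(1-\beta_jT)}{\prod_i(1-\alpha_iT)}.$$
By (b), $\nu(E)=-\operatorname{ord}_{T=1}Z_E$. Moreover, \emph{all poles of $Z_E$ in $\CC$ lie on the unit circle.} To see this, choose any $n$ for which there is a point $c\in C_0(\F_{q^n})$. Then $\varphi^n$ acts on $E_\ell^G\subset E_\ell$ as $\varphi_{n,c}$, so $|\alpha_i|=1$ by (c).

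\smallskip
\noindent\emph{Proof of (\ref{Lem:Pos}.1).} By \eqref{Eq:Conj}, the rational functions $Z_N$ and $Z_{N^\vee}$ have complex conjugate coefficients. So they have the same order at $T=1$.

\smallskip
\noindent\emph{Proof of (\ref{Lem:Pos}.2).} Write $Z=Z_{\End N}$ and $a_n=a_n(\End N)$. By \eqref{Eq:Conj}, all $a_n\geq0$. Hence, for each $n$, the Taylor coefficients of $Z$ are at least those of $\exp(a_nT^n/n)$; in particular they are non-negative.

Some $a_n$ is positive. Indeed, fix a point $c\in C_0(\F_{q^n})$ for some $n$. The numbers $t_N(nj,c)$, $j\geq1$, are the power sums of a non-empty family of non-zero complex numbers, so they do not all vanish. It follows that $Z$ is not a polynomial.

Therefore $Z$ has a pole, which lies on the unit circle, and $Z$ is unbounded on the open unit disc. On that disc its Taylor series converges, so $|Z(T)|\leq Z(|T|)$. Thus $Z$ is unbounded on $[0,1)$, and has a pole at $T=1$. This means $\nu(\End N)\geq1$. \hfill$\square$

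\section{Proof of Theorem \ref{Th:SS}}\label{Sec:SS}

\begin{corollary}\label{Cor:SS}
If $(E_\ell)_{\ell\in L}$ is a pure system of any weight, then $G$ acts semisimply on $E_\ell$ for $\ell\gg0$.
\end{corollary}

\begin{proof}
Let $E'_\ell$ be the sum of the simple $G$-submodules of $E_\ell$. It is $G_0$-stable, because $G$ is normal in $G_0$. The sheaves $M_\ell=\Hom(E_\ell/E'_\ell,E'_\ell)$ form a pure system of weight $0$. The class in $\SH^1(G,M_\ell)$ of the extension
$$0\to E'_\ell\to E_\ell\to E_\ell/E'_\ell\to0$$
comes from $\SH^1(G_0,M_\ell)$, so it is fixed by $\varphi$. By Theorem \ref{Th:NV} it vanishes for $\ell\gg0$. Then $E'_\ell$ has a $G$-stable complement. This complement contains no simple $G$-submodule, so it is zero.
\end{proof}

\noindent By \eqref{Eq:Pure} and Corollary \ref{Cor:SS}, $G$ acts semisimply on $\overline H_\ell\otimes\Fb_\ell$ for $\ell\gg0$, hence on $\overline H_\ell=\SH^*(Y_x,\F_\ell)$. By (\ref{Prop:Red}.2), the image $\Pi'$ of $G$ has finite index in $\Pi$, and this index does not involve $\ell$. Take $\ell>[\Pi:\Pi']$. Any $\Pi$-submodule of $\overline H_\ell$ is the image of a $\Pi'$-equivariant projector $\epsilon$. Then
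$$\frac1{[\Pi:\Pi']}\sum_{\gamma\in\Pi/\Pi'}\gamma\epsilon\gamma^{-1}$$
is a $\Pi$-equivariant projector onto the same submodule. Theorem \ref{Th:SS} is proved. \hfill$\square$

\parttitle{PART III: TENSOR INVARIANTS AND MAXIMALITY}

\section{Proof of Theorem \ref{Th:Inv}}\label{Sec:Inv}

By averaging over $\Pi/\Pi'$ (projectors, and lifts of invariant vectors), it suffices to prove the theorem with $G$ in place of $\pi_1(X,x)$. The lattice $P=H_\ell^{\otimes d}\otimes(H_\ell^\vee)^{\otimes e}$ is the direct sum of its finitely many homogeneous parts $W$. For each of them, the $\overline W\otimes\Fb_\ell$ form a pure system. By Corollary \ref{Cor:SS}, $\overline P$ and all its subquotients are semisimple $G$-modules for $\ell\gg0$.

\subsection{The case $M=P$} As in \cite[\S5.1]{CHT}, we compare the eigenvalues on $\SH^0$ and $\SH^1$. Apply Theorem \ref{Th:NV} to $\Hom(\overline W{}^G,\overline W)\otimes\Fb_\ell$, whose $\SH^1$ is $\Hom(\overline W{}^G,\SH^1(C,\overline W))\otimes\Fb_\ell$. For $\ell\gg0$, it shows that $\varphi$ has no common eigenvalue on $\overline W{}^G$ and $\SH^1(C,\overline W)$.

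Let $Q\in\Z_\ell[T]$ lift the characteristic polynomial of $\varphi$ on $\overline W{}^G$. Then $Q(\varphi)$ is bijective on $\SH^1(C,\overline W)$, hence on its subspace $\SH^1(C,W)\otimes\F_\ell$. By Nakayama's lemma it is surjective, hence bijective, on the finitely generated $\Z_\ell$-module $\SH^1(C,W)$. But it kills $\overline W{}^G$. So the connecting map $\overline W{}^G\to\SH^1(C,W)$ is zero, and $W^G\otimes\F_\ell=\overline W{}^G$.

\subsection{Subquotients} For a $G$-lattice $M$, let $i(M)=\rk M^G$, and let $m(M)$ be the number of trivial composition factors of the $G$-module $\overline M$. Since $M^G\otimes\F_\ell$ injects into $\overline M{}^G$,
$$i(M)\leq\dim\overline M{}^G\leq m(M).$$
For $M=P$ both are equalities, by the previous subsection and by semisimplicity. In an exact sequence of $G$-lattices $0\to M_1\to M\to M_2\to0$ we have
$$i(M)\leq i(M_1)+i(M_2)\leq m(M_1)+m(M_2)=m(M).$$
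So the equality $i=m$ passes from $P$ to $M'$, and from $M'$ to $M'/M''$. \hfill$\square$

\section{Proof of Theorem \ref{Th:Max}}\label{Sec:Max}

\subsection{Preliminaries} Following \cite{La} and \cite[Part II]{CHT}, we compare $\cG$ with Nori's envelope of the mod-$\ell$ monodromy group. For $\Gamma\subset\GL_r(\F_\ell)$, let $\Gamma^+$ be the subgroup generated by the unipotent elements of $\Gamma$.

\begin{fact}[{\cite[1.3.9, \S3.4]{De}, \cite[Prop. 2.2]{LP}}]\label{Conn}
There is an open subgroup of $G$ whose image in $\GL(H_\ell\otimes\Q_\ell)$ has connected semisimple Zariski closure for every $\ell>\ell_0$.
\end{fact}

\begin{fact}[{\cite[Thms. A and B]{No}}]\label{Nori}
Let $\Gamma\subset\GL_r(\F_\ell)$, with $\ell$ large in terms of $r$. Let $S\subset\GL_{r,\F_\ell}$ be the connected algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log u)$, for $u\in\Gamma$ unipotent. Then $S(\F_\ell)^+=\Gamma^+$, and $\Lie S$ is spanned by these $\log u$.
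\end{fact}

\begin{fact}\label{Vasiu}\leavevmode
\begin{itemize}
\item (\ref{Vasiu}.1) \textup{\cite{Va2}} Over any scheme, $\Lie$ is an equivalence from the groupoid of adjoint semisimple group schemes with perfect Killing form to the groupoid of finite locally free Lie algebras with perfect Killing form.
\item (\ref{Vasiu}.2) \textup{\cite{St}, \cite[Thm. 1.3]{Va1}} Let $\fG$ be a simply connected semisimple group scheme over $\Z_\ell$, with $\ell\geq5$. Then $\fG(\F_\ell)$ is perfect and generated by unipotent elements, and no proper closed subgroup of $\fG(\Z_\ell)$ surjects onto it.
\end{itemize}
\end{fact}

\noindent By (\ref{Prop:Red}.2), the subgroup in Fact \ref{Conn} has open image in $\Pi$. Replace $X$ by the corresponding cover. Now $\cG$ is connected semisimple. Also, $\Pi$ is an open subgroup of a quotient of the tame fundamental group of $C$, so it is topologically finitely generated \cite[XIII, Cor. 2.12]{SGA1}.

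Let $r=\rk H_\ell$. By Jordan's theorem, there is an integer $J$, independent of $\ell$, such that every subgroup of $\GL_{r^2}(\F_\ell)$ of order prime to $\ell$ has an abelian subgroup of index at most $J$. (Such groups lift to characteristic $0$.) Let $U$ be the intersection of the finitely many open subgroups of $\Pi$ of index at most $J$. Its image is still Zariski dense in the connected group $\cG$.

Apply Theorem \ref{Th:Inv}, with $d=e\leq2$, to $X$ and to the cover defined by $U$. For $\ell\gg0$ and every saturated $\Pi$-submodule $\mathfrak m\subset\End H_\ell$, we obtain
\begin{equation}\label{Eq:End}
\overline{\mathfrak m}\text{ is a semisimple $\Pi$-module},\qquad \End_\Delta(\mathfrak m)\otimes\F_\ell=\End_\Delta(\overline{\mathfrak m})\quad\text{for }\Delta=\Pi,\,U.
\end{equation}
Put $\fg=\Lie\cG\cap\End H_\ell$. Let $\Gamma$ be the image of $\Pi$ in $\GL(\overline H_\ell)$, and let $S$ be as in Fact \ref{Nori}. In what follows, $\ell\gg0$.

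\subsection{The equality $\Lie S=\overline\fg$} Let $g\in\Pi_\ell$ lift a unipotent $u\in\Gamma$, so that $(g-1)^r\in\ell\End H_\ell$. For $\ell\geq2r$, the series $\log g=-\sum_{n\geq1}(1-g)^n/n$ converges, and its terms with $n\geq r$ are divisible by $\ell$. So $\log g$ is integral and reduces to $\log u$. It lies in $\Lie\cG$, because $\log g=\ell^{-j}\log g^{\ell^j}$ and $g^{\ell^j}\to1$. Hence $\Lie S\subset\overline\fg$.

By \eqref{Eq:End}, there is a $\Pi$-equivariant projector of $\overline\fg$ onto $\Lie S$, and it lifts to an idempotent of the finite $\Z_\ell$-algebra $\End_\Pi(\fg)$. So $\fg=\mathfrak a\oplus\mathfrak b$ as $\Pi$-modules, with $\overline{\mathfrak a}=\Lie S$. By Zariski density, $\mathfrak a$ and $\mathfrak b$ are ideals, so $[\mathfrak a,\mathfrak b]=0$. Therefore every unipotent $u=\exp(\log u)$ in $\Gamma$ centralizes $\overline{\mathfrak b}$, and $\Pi$ acts on $\overline{\mathfrak b}$ through a group of order prime to $\ell$.

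By the choice of $U$, its image in that group is abelian, hence diagonalizable over $\Fb_\ell$. With \eqref{Eq:End} this gives
$$\rk\mathfrak b\leq\dim\End_U(\overline{\mathfrak b})=\dim\End_{\cG}(\mathfrak b\otimes\Q_\ell).$$
The right side is the number of simple factors of the semisimple Lie algebra $\mathfrak b\otimes\overline{\Q}_\ell$, which is at most $\frac13\rk\mathfrak b$. So $\mathfrak b=0$.

\subsection{The semisimple model} By Theorem \ref{Th:SS} and Clifford's theorem, $\Gamma^+$ acts semisimply on $\overline H_\ell\otimes\Fb_\ell$. The group $S$ has the same stable subspaces, so it is reductive. Being generated by unipotent subgroups, it is semisimple. Its dimension is at most $r^2$, so only finitely many root data occur. Hence, for $\ell\gg0$, the isogenies $S^{sc}\to S\to S^{ad}$ are \'etale and the Killing form of $\Lie S=\overline\fg$ is non-degenerate.

The Killing form of $\fg$ is therefore perfect. By (\ref{Vasiu}.1), $\fg$ is the Lie algebra of an adjoint group scheme over $\Z_\ell$ whose fibres are $\cG^{ad}$ and $S^{ad}$, compatibly with the adjoint actions. Let $\fG$ be its simply connected cover. The fibres of $\fG$ are $\cG^{sc}$ and $S^{sc}$.

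\subsection{End of the proof} Let $K\subset\cG^{sc}(\Q_\ell)$ be the preimage of $\Pi_\ell$; it is a closed subgroup. The morphism $\Ad:\fG\to\GL_\fg$ is finite, being a central isogeny followed by a closed immersion. Since $K$ preserves $\fg$, it follows that $K\subset\fG(\Z_\ell)$. Let $\overline K$ be its image in $\fG(\F_\ell)$.

The group $\fG(\F_\ell)=S^{sc}(\F_\ell)$ is generated by unipotent elements, so it maps into $S(\F_\ell)^+\subset\Gamma$. Commutators in $\cG(\Q_\ell)$ lift to $\cG^{sc}(\Q_\ell)$, so the image of $K$ in $\Pi_\ell$ contains $[\Pi_\ell,\Pi_\ell]$. As $\fG(\F_\ell)$ is perfect, we have in $\GL(\overline\fg)$
$$\Ad\overline K\supset[\Ad\Gamma,\Ad\Gamma]\supset\Ad\fG(\F_\ell).$$
The kernel of $\Ad$ is central, so $\overline K$ contains all commutators of $\fG(\F_\ell)$. Thus $\overline K=\fG(\F_\ell)$, and $K=\fG(\Z_\ell)$ by (\ref{Vasiu}.2). \hfill$\square$

\end{document}
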